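\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\gn}{{\mathfrak n}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gsl}{{\mathfrak{sl}}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bL}{{\bf L}}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\Oscr}{{\mathcal O}}
\newcommand{\Vscr}{{\mathcal V}}
\newcommand{\Wscr}{{\mathcal W}}
\newcommand{\Dscr}{{\mathcal D}}
\newcommand{\Gscr}{{\mathcal G}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RS}{RS}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}

\begin{document}
\title[Descendants of an induced orbital variety]
{\bf Descendants and closures of induced orbital varieties in $\gsl_n$}
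\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbital varieties in $\gsl_n$ are labelled by standard Young tableaux, and parabolic
induction amounts to concatenating tableaux. A.~Melnikov found the descendants of an
orbital variety in the Richardson case, where every factor is a column.
We extend her theorem to concatenations of arbitrary tableaux. The list of descendants
is completely explicit when every factor has at most two columns.

We also show that induction preserves the property that the closure is a union of
orbital varieties. Melnikov conjectured that all orbital varieties in $\gsl_n$ have this
property. We disprove the conjecture for every $n\geq 12.$
\end{abstract}
\maketitle

\section{\bf Introduction}

\subsection{}\label{1.1}
Let $\gn\subset\gsl_n(\Co)$ consist of the strictly upper-triangular matrices, and let
$\Oscr_\lambda$ be the nilpotent orbit of Jordan type $\lambda.$ The irreducible components
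of $\Oscr_\lambda\cap\gn$ are the orbital varieties associated to $\Oscr_\lambda.$
By \cite{Sp} they have dimension $\frac12\dim\Oscr_\lambda,$ and there is one of them,
$\Vscr_T,$ for each standard Young tableau $T$ of shape $\lambda.$

Following \cite{M1}, write $T\leq S$ if $\Vscr_S\subset\ov\Vscr_T.$ This is the geometric
order. The minimal elements of $\{S\mid S>T\}$ are the descendants of $T;$ they form the set
$\Dscr(T).$ Two questions about $\ov\Vscr_T$ are raised in \cite[1.7, 1.8]{M1}: to find
$\Dscr(T),$ and to decide whether $\ov\Vscr_T$ is a union of orbital varieties.

\subsection{}\label{1.2}
Both questions have been answered for two families. The first is that of Richardson orbital
varieties, whose closures are nilradicals. Such a closure is a union of orbital
varieties \cite[2.1]{M2}, and its descendants are listed in the main theorem of
\cite[2.6]{M2}. Those of codimension one are studied in \cite{JM}. K.~Baur and L.~Hille
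\cite{BH} later described the components of the complement of the Richardson orbit in a
nilradical by rank conditions. The second family is given by tableaux with two columns
\cite{M4,M5}.

\subsection{}\label{1.3}
A Richardson tableau is a concatenation of columns. We consider a concatenation
$T=(T_1,\ldots,T_l)$ of arbitrary tableaux. Our main result, theorem \ref{2.7}, divides
$\Dscr(T)$ into two parts. The descendants which have the same projections $T_i$ as $T$ are
listed explicitly, with no assumption on the factors. Every other descendant is obtained by
replacing one factor $T_i$ by a descendant of $T_i.$ Not all such replacements give
descendants of $T.$ We show that this can be tested by attaching at most one column to each
side of $T_i,$ and we carry out the test when $T_i$ has two columns.

This gives a closed combinatorial description of $\Dscr(T)$ whenever all factors have
at most two columns, a class containing both families of \ref{1.2}. For wider factors
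the test remains a reduction to smaller tableaux. The proof does not use \cite[2.6]{M2},
which is recovered in \ref{2.8}.

\subsection{}\label{1.4}
As for the second question, we show in \ref{2.4} that $\ov\Vscr_T$ is a union of orbital
varieties as soon as all the $\ov\Vscr_{T_i}$ are. Melnikov conjectured that every orbital variety
closure in $\gsl_n$ is such a union (\cite[1.7]{M1}, \cite[1.2]{M6}), and showed in \cite{M6} that
the statement fails in all other types. In \ref{5.1} we show that it fails in type $A$ as well.
For the tableau
$$\Theta=\begin{array}{cccc}1&3&5&7\\2&4&9&11\\6&8\\10&12\end{array}$$
the intersection $\ov\Vscr_\Theta\cap\Oscr_{(4,3,3,2)}$ has a component of dimension $50,$
whereas the orbital varieties of this orbit have dimension $51.$

\subsection{}\label{1.5}
The tableau $\Theta$ is the $Q$-symbol of the permutation with which G.~Williamson
\cite{W} obtained a simple highest weight module with reducible associated variety,
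by means of the Kashiwara--Saito singularity \cite{KS}. His example suggested where to look. The
coordinates in \ref{5.2} are adapted from the slices of \cite{MV}. Our computation does not rely on
the results of these three papers. The use of the antidiagonal reflection in \ref{3.4} is
borrowed from \cite[3.7]{M2}.

\subsection{}\label{1.6}
Section 2 contains the notation, the theorem on closures and the statement of the main theorem.
The parts of the main theorem which hold for arbitrary factors are proved in Section 3, and the part
on two-column factors in Section 4. Section 5 gives the counterexample and can be read
directly after \ref{2.3}. An index of notation precedes the references.

\section{\bf An induced orbital variety closure and its descendants}

\subsection{}\label{2.1}
Let $\bB\subset GL_n$ be the upper-triangular group and $F_u$ the span of the first $u$ basis
vectors. Denote the Jordan type of a nilpotent operator $x$ by $J(x).$ If $\sh T=\lambda,$ then
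$\Vscr_T$ is the closure in $\Oscr_\lambda$ of the set of $x\in\gn$ such that, for every $u,$
the entries $1,\ldots,u$ of $T$ fill the diagram $J(x|_{F_u}).$ It is $\bB$-stable and open in
$\ov\Vscr_T,$ and its dimension is
$$d(\lambda)=\binom n2-\sum_i(i-1)\lambda_i.$$
Put $\sigma_k(\lambda)=\lambda_1+\cdots+\lambda_k$ and $\sigma_k(x)=\sigma_k(J(x)).$
The function $\sigma_k$ can only drop under specialization. For partitions $\lambda,\mu$ of $n$ one has
\begin{equation}\label{dim}
d(\lambda)-d(\mu)=\sum_{k\geq1}\bigl(\sigma_k(\lambda)-\sigma_k(\mu)\bigr).
\end{equation}

\subsection{}\label{2.2}
We allow a tableau to be filled with any interval of integers, and shift its entries when
needed. For an interval $E$ let $\pi_E(x)$ be the corresponding diagonal block of $x,$ and let $\pi_E(T)$
be the jeu de taquin rectification of the part of $T$ filled by $E.$ By \cite[4.1.1]{M1}
(see also \cite[2.4, 2.6]{M3})
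\begin{equation}\label{proj}
\pi_E(\ov\Vscr_T)=\ov\Vscr_{\pi_E(T)}.
\end{equation}

A tableau is determined by its {\it row word} $\rho_T,$ whose $u$-th letter is the number of the row
containing $u.$ Let $\rho$ be any word in the positive integers, with positions indexed by $E.$
Its weight is the sequence of multiplicities of its letters. List the positions by decreasing
value of $\rho,$ in increasing order when the values are equal, and let $\RS(\rho)$ be the
Robinson--Schensted insertion tableau of this list. Then $\pi_E(T)=\RS(\rho_T|_E).$

Read the letters $k$ of $\rho$ as opening brackets and the letters $k+1$ as closing brackets.
The word $f_k(\rho)$ is obtained by changing the leftmost unmatched $k$ into $k+1.$ It is
defined in particular when $k$ occurs more often than $k+1.$ We use two standard facts
(see \cite{LLT}, with the alphabet reversed).
\begin{itemize}
\item[(a)] The number of words $\rho$ of weight $\gamma$ with $\RS(\rho)=T$ is the multiplicity of
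the weight $\gamma$ in the simple $GL_N$-module of highest weight $\sh T,$ for $N$ large.
\item[(b)] $\RS(f_k(\rho))=\RS(\rho).$
\end{itemize}

\subsection{}\label{2.3}
Divide $\{1,\ldots,n\}$ into consecutive intervals $E_1,\ldots,E_l,$ possibly empty. Put
$\pi_i=\pi_{E_i}$ and $x_i=\pi_i(x).$ Let $T_i$ be a standard tableau of shape $\lambda^i$
filled with $E_i.$ The {\it concatenation} $T=(T_1,\ldots,T_l)$ is the tableau with row word
$\rho_{T_1}\cdots\rho_{T_l}.$ Its shape is $\lambda=\lambda^1+\cdots+\lambda^l.$
Let $\gm$ be the space of strictly block upper-triangular matrices. It is well known that
\begin{equation}\label{prod}
\ov\Vscr_T=(\ov\Vscr_{T_1}\times\cdots\times\ov\Vscr_{T_l})+\gm .
\end{equation}
Indeed, a block triangular matrix with given nilpotent diagonal blocks and generic remaining
blocks has as its Jordan type the sum of their types (this is reproved in \ref{3.1}).
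Applying this to each $F_u$ shows that the right side lies in the left side, and the dimensions agree.
We call $\Vscr_T$ the induced orbital variety.

Let $C_c$ denote the column of length $c\geq0.$ Then $\Vscr_{C_c}=\{0\},$ so Richardson
orbital varieties correspond to concatenations of columns.

\subsection{}\label{2.4}
Our first result extends \cite[2.1]{M2}.
\begin{theorem}
If every $\ov\Vscr_{T_i}$ is a union of orbital varieties, then so is $\ov\Vscr_T.$ Namely,
$\ov\Vscr_T$ is the union of those $\Vscr_R$ for which $\pi_i(R)\geq T_i$ for all $i.$
\end{theorem}
\begin{proof}
By \eqref{proj} and \eqref{prod} the condition on $R$ is equivalent to $R\geq T.$ So we have to show that
each $x\in\ov\Vscr_T$ lies on an orbital variety contained in $\ov\Vscr_T.$ Put $\mu=J(x).$
Choose $S_i\geq T_i$ with $x_i\in\Vscr_{S_i},$ and put $\Wscr=\prod\Vscr_{S_i}.$
Then $\Wscr$ lies in one orbit $\Oscr'$ of the block diagonal group $\bL.$ The projection
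$(\Oscr'+\gm)\cap\Oscr_\mu\to\Oscr'$ is $\bL$-equivariant, hence locally trivial in the classical
topology. Let $\Phi$ be its fibre.

Let $\Wscr'\subset\Oscr'$ be a product of Richardson orbital varieties of the shapes $\sh S_i.$
Then $\Wscr'+\gm$ is open in a nilradical. The intersection of a nilradical with $\Oscr_\mu$ has pure
dimension $d(\mu)$ by \cite{Sp} (cf. \cite[2.1]{M2}). Hence $\Phi$ has pure dimension
$d(\mu)-\dim\Wscr'.$ (A counterpart of this for convolution morphisms is due to T.~Haines \cite{H}.)
As $\dim\Wscr=\dim\Wscr',$ the set $(\Wscr+\gm)\cap\Oscr_\mu$ has pure dimension $d(\mu).$
Any of its components through $x$ is therefore dense in an orbital variety, and that variety lies in $\ov\Vscr_T.$
\end{proof}

\subsection{}\label{2.5}
Let $K_i$ be the set of lengths of the columns of $T_i.$ Put $K_{<q}=\bigcup_{i<q}K_i,$ and define
$K_{>q}$ likewise. For positive integers $a,b$ let $I(a,b)$ be the set of integers between $a$ and $b,$
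both included. Call a triple $(q;a,b)$ {\it admissible} if
$$K_{<q}\cap I(a,b)=\{a\}\quad{\rm and}\quad K_q\cap I(a,b)=\{b\}.$$
Call it a {\it junction} if in addition $K_{>q}\cap I(a,b)\subset\{b\}.$ Thus $(q;a,a)$ is a
junction whenever $a\in K_{<q}\cap K_q.$

Given an admissible triple, apply to the segment $\rho_{T_q}$ of $\rho_T$ the operators $f_k,$
with $k$ running through $I(a,b)$ monotonically from $b$ to $a.$ At each step $k$ occurs in the segment
more often than $k+1,$ so the result is defined. We show in \ref{3.3} that it is the row word of a
standard tableau, which we denote by $T(q;a,b).$ Its shape is obtained from $\lambda$ by moving one box
from row $\min(a,b)$ to row $\max(a,b)+1.$

Finally, for $S\in\Dscr(T_i)$ put $T[i,S]=(T_1,\ldots,T_{i-1},S,T_{i+1},\ldots,T_l).$

\subsection{}\label{2.6}
Let $R$ be a tableau with at most two columns, of lengths $h\geq m.$ Read its entries in increasing
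order, those of the first column as opening brackets and those of the second as closing brackets.
The $m$ matched pairs $(u,v),$ $u<v,$ are the {\it arcs} of $R.$ The other $h-m$ entries are
{\it free}; none of them lies under an arc. An arc is {\it outer} if it lies under no other arc.
To {\it erase} an outer arc $(u,v)$ is to move $v$ to the first column. This leaves the other arcs unchanged.

Let $y_R$ be the sum of the matrix units $e_{u,v}$ over the arcs of $R.$ The following is known
(\cite[\S4]{M4}, \cite[\S4]{M5}). The $\bB$-orbit of $y_R$ is dense in $\Vscr_R,$ the closure
$\ov\Vscr_R$ is a union of orbital varieties, and $\Dscr(R)$ consists of the tableaux obtained from $R$
by erasing one outer arc.

\subsection{}\label{2.7}
Here is the main result.
\begin{theorem}
Let $T=(T_1,\ldots,T_l)$ be a concatenation of arbitrary standard tableaux.
\begin{itemize}
\item[(i)] For each junction $(q;a,b)$ the tableau $T(q;a,b)$ is a descendant of $T,$ of codimension
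$|a-b|+1.$ Distinct junctions give distinct descendants. Every other descendant of $T$ has the form
$T[i,S]$ with $S\in\Dscr(T_i).$
\item[(ii)] Let $S\in\Dscr(T_i).$ Then $T[i,S]\in\Dscr(T)$ if and only if $(C_c,S,C_d)$ is a descendant of
$(C_c,T_i,C_d)$ for all $c\in K_{<i}\cup\{0\}$ and $d\in K_{>i}\cup\{0\}.$
\item[(iii)] Let $T_i$ have two columns, of lengths $h\geq m\geq1.$ Let $S$ be obtained from $T_i$ by erasing
an outer arc which has $r$ free entries to its left and $s$ to its right. Put
$$K^-=K_{<i}\cap I(m,h),\qquad K^+=K_{>i}\cap I(m,h).$$
Then $T[i,S]\in\Dscr(T)$ if and only if $K^-\subset\{m+r\},$ $K^+\subset\{m+s\}$ and, in case $rs>0,$
at least one of $K^-,K^+$ is empty.
\end{itemize}
\end{theorem}
If every factor has at most two columns, then (i) and (iii) list $\Dscr(T)$ completely. In that case,
by \ref{2.4}, $\ov\Vscr_T$ is the union of the $\Vscr_R$ such that each $\pi_i(R)$ is obtained from
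$T_i$ by successively erasing some outer arcs.

\subsection{}\label{2.8}
Suppose that all factors are columns, so that the sets $\Dscr(T_i)$ are empty. If $a\geq b,$ then $T(q;a,b)$
is obtained by lowering the last entry of $T_q$ to row $a+1.$ If $a<b,$ it is obtained by lowering the entries
of $T_q$ in rows $a,\ldots,b$ by one row. These are the tableaux $T_{\mathcal I}(q,{\rm next})$ and
$T_{\mathcal I}(q,{\rm prev})$ of \cite[2.5]{M2}, and our condition on $K_{>q}$ is the condition on
${\rm snext}_r(q),$ respectively ${\rm sprev}_r(q),$ imposed there. So (i) specializes to \cite[2.6]{M2}.

For an example which is neither Richardson nor two-column, take
$$T_1=\begin{array}{c}1\\2\end{array},\qquad
T_2=\begin{array}{cc}3&5\\4\\6\end{array},\qquad
T=\begin{array}{ccc}1&3&5\\2&4\\6\end{array}.$$
Here $K_1=\{2\},$ $K_2=\{1,3\}$ and $\rho_{T_2}=1213.$ The junctions are $(2;2,1)$ and $(2;2,3),$ and they
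turn $1213$ into $1323$ and $1314.$ The only arc of $T_2$ is $(4,5).$ It has $m=r=s=1$ and passes the test (iii). Hence
$$\Dscr(T)=\left\{\ \begin{array}{cc}1&3\\2&5\\4&6\end{array},\quad
\begin{array}{ccc}1&3&5\\2\\4\\6\end{array},\quad
\begin{array}{cc}1&3\\2&4\\5\\6\end{array}\ \right\}.$$
If $T_1$ is replaced by a column of length $1$ or $3,$ erasing the arc no longer gives a descendant.

We prove theorem \ref{2.7} in three steps.
\begin{itemize}
\item[(1)] We find the components of the set where all $x_i$ have their generic Jordan types but $x$ does not.
This gives (i) (\ref{3.1}--\ref{3.5}).
\item[(2)] We pass to a subquotient in which only one column survives on each side of $T_i.$ This gives (ii) (\ref{3.6}).
\item[(3)] We determine how the kernel and the image of a matrix of square zero can degenerate. This gives (iii) (Section 4).
\end{itemize}

\section{\bf Proof of the theorem for arbitrary factors}

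\subsection{}\label{3.1}
Let $y$ be a nilpotent operator on $M,$ and let $c>0$ be the length of the $j$-th column of $J(y).$ Put
$$A_c(y)=\ker y\cap\im y^{j-1},\qquad B_c(y)=M/(\im y+\ker y^{j-1}).$$
In a Jordan basis, $A_c(y)$ is spanned by the last vectors of the $c$ longest strings, and the generators of these
strings give a basis of $B_c(y).$ So both spaces have dimension $c$ and do not depend on the choice of $j.$
They form vector bundles over any set of operators of constant Jordan type.

Consider $x=\left(\begin{smallmatrix}x_1&z\\0&x_2\end{smallmatrix}\right)$ on $M_1\oplus M_2,$ with $x_1,x_2$ nilpotent.
The block $z$ induces a map $\delta:\ker x_2\to\coker x_1.$ For column lengths $a$ of $J(x_1)$ and $b$ of $J(x_2),$
this in turn induces $\delta_{a,b}:A_b(x_2)\to B_a(x_1).$ Call $\delta_{a,b}$ {\it degenerate} if its rank is less than $\min(a,b).$
\begin{lemma}
\begin{itemize}
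\item[(i)] $\sigma_k(x)\leq\sigma_k(x_1)+\sigma_k(x_2)$ for all $k.$
\item[(ii)] If $\delta_{a,b}$ is degenerate, the inequality is strict for all $k\in I(a,b).$
\item[(iii)] If no $\delta_{a,b}$ is degenerate, then $J(x)=J(x_1)+J(x_2).$
\end{itemize}
\end{lemma}
\begin{proof}
Regard $M_1$ as a submodule and $M_2$ as a quotient of the $\Co[t]$-module defined by $x.$ The diagram of a submodule
or a quotient of a module is contained in the diagram of the module. In particular, $\sigma_k$ is the largest
dimension of a submodule generated by $k$ elements. Let $N$ be such a submodule, of dimension $\sigma_k(x).$
Then $N_1=N\cap M_1$ and $N_2=N/N_1\subset M_2$ are also generated by $k$ elements. This gives (i).

(ii) Duality exchanges the roles of the spaces $A$ and $B,$ so we may assume $b\leq k\leq a.$ Suppose that
equality holds. Then the diagram of $N_i$ consists of the first $k$ rows of $J(x_i).$ As $b\leq k,$ the space $A_b$
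formed in $N_2$ has dimension $b,$ so $A_b(x_2)\subset N_2.$ Further, $N_1$ is a direct summand of $M_1,$ as one sees by
splitting off cyclic submodules of maximal length one at a time. As $k\leq a,$ it follows that $N_1/tN_1$ has dimension
$k$ and embeds into $B_a(x_1).$ Now consider the exact sequence
$$\ker(t|_{N_2})\longrightarrow N_1/tN_1\longrightarrow N/tN\longrightarrow N_2/tN_2\longrightarrow0.$$
Its first and fourth terms have the same dimension, and $\dim N/tN\leq k.$ So the first map is injective.
This map is compatible with $\delta,$ hence $\delta_{a,b}$ is injective, a contradiction.

(iii) The automorphism groups of $M_2$ and $M_1$ induce on $\ker x_2$ and $\coker x_1$ the full stabilizers of the
flags of subspaces $A_b$ and of quotients $B_a.$ By Gaussian elimination, the orbit of $\delta$ under these
stabilizers is determined by the ranks of the $\delta_{a,b}.$ So we can choose generators $h_1,h_2,\ldots$ and
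$g_1,g_2,\ldots$ of Jordan strings of $M_1$ and $M_2,$ ordered by decreasing length, such that $\delta$ sends the last
vector of the string of $g_j$ to the class of $h_j$ whenever both exist.

For each $j\leq k$ take $g_j$ if it exists, and otherwise $h_j$ if it exists. Let $N'$ be the submodule they generate.
It maps onto the sum of the first $k$ strings of $M_2.$ For each $h_j$ with $j\leq k,$ the intersection $N'\cap M_1$
contains an element congruent to $h_j$ modulo $tM_1.$ By Nakayama's lemma $N'\cap M_1$ projects onto the sum of the
first $k$ strings of $M_1.$ Hence $\sigma_k(x)\geq\sigma_k(x_1)+\sigma_k(x_2).$
\end{proof}

\subsection{}\label{3.2}
Return to $T=(T_1,\ldots,T_l).$ For $x\in\ov\Vscr_T$ let $x_{[p,q]}$ be its diagonal block on
$E_p\cup\cdots\cup E_q,$ and put
$$\Delta_k(x_{[p,q]})=\sigma_k(\lambda^p+\cdots+\lambda^q)-\sigma_k(x_{[p,q]}).$$
By \ref{3.1}(i) these numbers are non-negative and do not decrease when $[p,q]$ is enlarged. Nor do they decrease
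under specialization. Call $x_{[p,q]}$ {\it full} if they vanish for all $k.$

Let $X\subset\ov\Vscr_T$ be irreducible and let $x$ be a generic point of $X.$ By \eqref{dim},
\begin{equation}\label{codim}
\codim X\geq\sum_k\Delta_k(x),
\end{equation}
with equality exactly when $\ov X$ is an orbital variety closure.

Let $U\subset\ov\Vscr_T$ be the open set where $x_i\in\Vscr_{T_i}$ for all $i.$ Let $\Omega$ be the set of
$x\in U$ which are not full. For an admissible triple, let $Z(q;a,b)$ be the set of $x\in U$ such that $x_{[1,q-1]}$ is
full and the map $\delta_{a,b}:A_b(x_q)\to B_a(x_{[1,q-1]})$ is degenerate.

\subsection{}\label{3.3}
We first identify these sets.
\begin{prop}
\begin{itemize}
\item[(i)] Let $x\in U.$ If $x_{[1,q-1]}$ is full and $x_{[1,q]}$ is not, then $x\in Z(q;a,b)$ for some admissible triple $(q;a,b).$
\item[(ii)] Let $(q;a,b)$ be admissible, $I=I(a,b)$ and $Z=Z(q;a,b).$ Then $Z\subset\Omega,$ and
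$\ov Z=\ov\Vscr_{T(q;a,b)}$ has codimension $|I|.$ At a generic point $x$ of $Z$ one has $\Delta_k(x)=1$ for $k\in I$ and
$\Delta_k(x)=0$ otherwise.
\item[(iii)] If moreover $a\in K_p$ for some $p<q,$ then $x\mapsto x_{[p,q]}$ maps $\ov Z$ onto the corresponding variety
for $(T_p,\ldots,T_q).$ In particular, $x_{[p,q]}$ is nowhere full on $\ov Z.$
\end{itemize}
\end{prop}
\begin{proof}
(i) By \ref{3.1}(iii) some $\delta_{a,b}$ with $a\in K_{<q},$ $b\in K_q$ is degenerate. Take one with $|a-b|$ minimal.
If $b\leq b'\leq a'\leq a,$ then $\delta_{a',b'}$ is not injective, since $\delta_{a,b}$ is not. If
$a\leq a'\leq b'\leq b,$ then $\delta_{a',b'}$ is not surjective, since $\delta_{a,b}$ is not. So minimality forces
$(q;a,b)$ to be admissible.

(ii) Let $z$ be the part of $x$ lying above the block $x_q.$ On $Z$ the other entries of $x$ range over an irreducible
variety. Over it $z\mapsto\delta_{a,b}$ is a surjection of vector bundles. The degenerate $a\times b$ matrices form an
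irreducible variety of codimension $|a-b|+1=|I|.$ Hence $Z$ is irreducible of codimension $|I|.$

By \ref{3.1}(ii), $\Delta_k(x_{[1,q]})\geq1$ on $Z$ for $k\in I.$ Now \eqref{codim} gives the stated values of
$\Delta_k(x)$ and shows that $\ov Z=\ov\Vscr_R$ for some standard tableau $R.$ By monotonicity,
$\Delta_k(x_{[1,j]})$ has the same generic values for all $j\geq q,$ and it vanishes for $j<q.$ So
$\rho_R|_{E_j}$ has weight $\lambda^j$ for $j\ne q,$ and weight $\lambda^q-\sum_{k\in I}\alpha_k$ for $j=q,$ where
$\alpha_k$ are the simple roots of $GL_N.$ Also $\pi_j(Z)=\Vscr_{T_j},$ so $\RS(\rho_R|_{E_j})=T_j$ by \eqref{proj}.

Each of these weights has multiplicity one in the module of highest weight $\lambda^j.$ For $j\ne q$ this is clear.
For $j=q$ the weight space lies in the module generated from the highest weight vector by the subalgebra
$\gsl_{|I|+1}$ with simple roots $\alpha_k,$ $k\in I.$ Since $K_q\cap I$ is a single end point of $I,$ that
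module is a symmetric power of the natural module or of its dual, and its weight spaces are lines. By \ref{2.2}(a), $\rho_R$ is
the only word whose segments have these weights and these tableaux. By \ref{2.2}(b) it is the word constructed in \ref{2.5}.

(iii) The triple is admissible for $(T_p,\ldots,T_q),$ and the construction in \ref{2.5} involves only $\rho_{T_q}.$
So the restriction of $\rho_R$ to $E_p\cup\cdots\cup E_q$ is the row word of the corresponding tableau for
$(T_p,\ldots,T_q).$ Apply \eqref{proj}.
\end{proof}

\subsection{}\label{3.4}
By \ref{3.3}, $\ov\Omega$ is the union of the varieties $\ov{Z(q;a,b)}.$ These are pairwise distinct: a generic point
determines $q$ and $I(a,b),$ and then $K_q\cap I(a,b)=\{b\}.$
\begin{prop}
The variety $\ov{Z(q;a,b)}$ is an irreducible component of $\ov\Omega$ if and only if $(q;a,b)$ is a junction.
\end{prop}
\begin{proof}
Put $Z=Z(q;a,b)$ and $I=I(a,b).$ The definition of $Z$ puts no condition on the off-diagonal blocks of $x_{[q,l]}.$ Hence
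$$x_{[1,q-1]}\ {\rm and}\ x_{[q,l]}\ {\rm are\ both\ full\ for\ generic}\ x\in Z.\eqno{(*)}$$

Let $(q;a,b)$ be a junction, and suppose $\ov Z\subsetneq\ov{Z'}$ with $Z'=Z(q';a',b').$ Comparing the
$\Delta_k$ and the dimensions gives $I(a',b')\subsetneq I.$ So $a\ne b.$ The only column lengths of $T$ in $I$ are $a$ and $b,$
so $a'=b'\in\{a,b\}.$ If $a'=b'=a,$ then $a\in K_{q'}$ forces $q'<q,$ and $x_{[1,q-1]}$ is nowhere full on $\ov{Z'}.$
If $a'=b'=b,$ choose $p<q'$ with $b\in K_p.$ Then $p\geq q,$ and by \ref{3.3}(iii) $x_{[q,l]}$ is nowhere full on
$\ov{Z'}.$ Both cases contradict $(*).$

Conversely, let $\ov Z$ be a component. Reflection in the antidiagonal preserves $\gn$ and Jordan types. It therefore takes
$\ov\Vscr_T$ to an induced orbital variety closure whose factors have shapes $\lambda^l,\ldots,\lambda^1,$ and it
takes $\Omega$ to the corresponding set. So the image of $\ov Z$ comes from an admissible triple of the reflected
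concatenation. Its interval is again $I,$ because the interval is determined by the generic Jordan type. Reflecting
back, we get an index $p$ such that $K_{>p}\cap I$ has one element and $x_{[p,l]}$ is nowhere full on $\ov Z.$ By $(*),$
$p<q.$ Hence $K_{>p}\cap I=\{b\},$ and $(q;a,b)$ is a junction.
\end{proof}

\subsection{}\label{3.5}
We can now prove theorem \ref{2.7}(i). Let $R>T.$ By \eqref{proj}, $\pi_i(R)\geq T_i$ for all $i.$ If $\pi_i(R)\ne T_i$
for some $i,$ choose $S\in\Dscr(T_i)$ with $S\leq\pi_i(R).$ Then $T<T[i,S]\leq R$ by \eqref{prod}. Otherwise a generic
point of $\Vscr_R$ lies in $U.$ It is not full, since $\dim\Vscr_R<\dim\Vscr_T.$ Then $\Vscr_R\subset\ov\Omega,$ and by
\ref{3.4} $T<T(q;a,b)\leq R$ for some junction.

Thus $\Dscr(T)$ is the set of minimal elements among the tableaux of junctions and the tableaux $T[i,S].$ The former are
pairwise incomparable by \ref{3.4}. Applying the projections $\pi_i$ shows that the latter are pairwise incomparable, and that
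$T[i,S]\leq T(q;a,b)$ never holds. This proves (i), and also shows that
\begin{equation}\label{test}
T[i,S]\notin\Dscr(T)\iff\Vscr_{T[i,S]}\subset\ov\Omega .
\end{equation}

\subsection{}\label{3.6}
Let us prove theorem \ref{2.7}(ii). Merging the factors on each side of $T_i,$ we may assume that $l=3$ and $i=2.$
Let $Y\subset\ov\Vscr_T$ be the open set where $x_1\in\Vscr_{T_1}$ and $x_3\in\Vscr_{T_3}.$ Take
$c\in K_1\cup\{0\}$ and $d\in K_3\cup\{0\},$ and put $T^\flat=(C_c,T_2,C_d),$ $S^\flat=(C_c,S,C_d).$
We mark by $\flat$ the objects attached to $T^\flat,$ and set $A_0=B_0=0.$

Each $x\in Y$ induces an operator $x^\flat$ on the subquotient $B_c(x_1)\oplus\Co^{E_2}\oplus A_d(x_3)$ of $\Co^n.$
A choice of bases in the two outer summands makes $x^\flat$ a point of $\ov\Vscr_{T^\flat}.$ Locally over the base
$\Vscr_{T_1}\times\Vscr_{T_3},$ the variety $Y$ is the product of the base, $\ov\Vscr_{T^\flat}$ and an affine space, and
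$x\mapsto x^\flat$ is the projection. The discarded submodule has type $\lambda^1$ with a column of length $c$ removed. The
discarded quotient has type $\lambda^3$ with a column of length $d$ removed. So \ref{3.1}(i) gives
$$\Delta_k(x_{[1,q]})\geq\Delta_k(x^\flat_{[1,q]})\qquad{\rm for}\ q=2,3.\eqno{(*)}$$

Suppose that $S^\flat\notin\Dscr(T^\flat)$ for some $c,d.$ Then $\ov\Vscr_{S^\flat}\subset\ov{\Omega^\flat}$ by \eqref{test}.
By $(*),$ $x^\flat\in\Omega^\flat$ implies $x\in\Omega.$ By the product structure the same implication holds for the closures. Hence
$Y\cap\ov\Vscr_{T[2,S]}\subset\ov\Omega,$ and $T[2,S]\notin\Dscr(T).$

Conversely, suppose that $\Vscr_{T[2,S]}\subset\ov{Z(q;a,b)}$ for a junction $(q;a,b),$ and put $I=I(a,b).$
Then $K_1\cap I\subset\{a\}$ and $K_3\cap I\subset\{b\}.$ Take $c=a$ if $a\in K_1,$ and $c=0$ otherwise. Take $d=b$ if
$b\in K_3,$ and $d=0$ otherwise. Then $(q;a,b)$ is also a junction of $T^\flat.$ The set $Z^\flat=Z^\flat(q;a,b)$ is stable under
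$GL_c\times GL_d,$ so
$$X=\{x\in Y\mid x^\flat\in\ov{Z^\flat}\}$$
is well defined. It is closed in $Y,$ irreducible and of codimension $|I|.$

Let $x\in X$ be generic. Then $x\in U$ and $x_{[1,q-1]}$ is full. For $q=3$ this holds because $Z^\flat,$ and therefore $X,$
projects dominantly to the variety of the first two factors. By $(*),$ $\Delta_k(x_{[1,q]})\geq1$ for $k\in I.$ By
\eqref{codim}, $\Delta_k(x)=0$ for $k\notin I.$ So by \ref{3.3}(i) and \ref{3.1}(ii), $x\in Z(q;a',b')$ with $a',b'\in I.$
Admissibility of $(q;a,b)$ gives $(a',b')=(a,b).$ Comparing dimensions, we get $X=Y\cap\ov{Z(q;a,b)}.$ This set contains
$Y\cap\ov\Vscr_{T[2,S]}.$ Hence $\Vscr_{S^\flat}\subset\ov{Z^\flat},$ and $S^\flat\notin\Dscr(T^\flat).$ This proves (ii).

\section{\bf Proof of the theorem for a two-column factor}

\subsection{}\label{4.1}
Let $T=(C_c,T_2,C_d)$ with $c,d\geq0,$ where $T_2$ has two columns, of lengths $h\geq m\geq1.$ Let $S$ be obtained from $T_2$ by
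erasing an outer arc $(u,v)$ with $r$ free entries to its left and $s$ to its right, so that $r+s=h-m.$
In view of part (ii), part (iii) of theorem \ref{2.7} follows from the next statement.
\begin{prop}
One has $\Vscr_{T[2,S]}\subset\ov\Omega$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] $m\leq c\leq h$ and $c\ne m+r;$
\item[(b)] $m\leq d\leq h$ and $d\ne m+s;$
\item[(c)] $c=m+r,$ $d=m+s$ and $rs>0.$
\end{itemize}
\end{prop}
The two implications are proved in \ref{4.2} and \ref{4.3}. Put $M=\Co^{h+m},$ and number the entries of $T_2$ from $1.$
The elements of $\ov\Vscr_T$ are
$$x=\begin{pmatrix}0&z&*\\0&y&w\\0&0&0\end{pmatrix},\qquad y\in\ov\Vscr_{T_2},\quad z:M\to\Co^c,\quad w:\Co^d\to M.$$
For $y\in\Vscr_{T_2}$ one has
$$A_m(y)=\im y,\quad A_h(y)=\ker y,\quad B_m(y)=M/\ker y,\quad B_h(y)=M/\im y.$$
Put $y_0=y_S.$ Let $P$ be spanned by the basis vectors indexed by the free entries of $S$ which are $\leq u,$ and $Q$ by those
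indexed by the free entries $\geq v.$ Put $H=\im y_0\oplus P.$ Then $\ker y_0=H\oplus Q$ and
$$\dim P=r+1,\quad\dim Q=s+1,\quad\dim H=m+r,\quad\dim M/H=m+s.$$

\subsection{}\label{4.2}
Assume that (a), (b) or (c) holds. The upper-triangular subgroup of $GL(P)\times GL(Q)$ fixes $y_0.$ Since $u$ is the last
index in $P$ and $v$ is the first in $Q,$ the orbit of $e_{u,v}$ under this group is dense in the set of rank one maps $Q\to P.$
Given a line $\ell\subset P$ and a hyperplane $Q'\subset Q,$ let $e:Q\to P$ have image $\ell$ and kernel $Q',$ and extend it by zero on the other basis
vectors. For $t\ne0$ the matrix $y_t=y_0+te$ then lies in $\Vscr_{T_2},$ and
$$\im y_t=\im y_0\oplus\ell,\qquad\ker y_t=H\oplus Q'.$$
The set $\ov\Omega$ is $\bB$-stable, and the orbit of $y_0$ is dense in $\Vscr_S.$ So it is enough to find, for generic $z$ and $w,$
a pair $\ell,Q'$ such that $x$ is not full when $y=y_t,$ $t\ne0.$

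(a) If $m\leq c<m+r,$ then $z$ kills a non-zero vector of $H.$ Choose $\ell$ so that this vector lies in $\im y_t.$ Then
$\delta_{c,m}$ is degenerate. If $m+r<c\leq h,$ take a non-zero linear form $\varphi$ on $\Co^c$ vanishing on $z(H),$ and choose
$Q'\subset\ker\varphi z.$ Then $\delta_{c,h}$ is degenerate. In both cases $x$ is not full, by \ref{3.1}(ii).

(b) This is dual to (a).

(c) For generic $z,w$ the maps $z:H\to\Co^c$ and $w:\Co^d\to M/H$ are bijective. Use them to view $zw$ as a map $M/H\to H.$
Restricting it to $Q$ and projecting along $\im y_0$ gives a map $\theta:Q\to P.$ For $y=y_t$ the non-zero part of $x^2$ is
$\left(\begin{smallmatrix}zy&zw\\0&yw\end{smallmatrix}\right).$ Both $zy$ and $yw$ have rank $m.$ The map
$\ker(yw)\to\coker(zy)$ induced by $zw$ is the map $\ov\theta:Q'\to P/\ell$ induced by $\theta.$ Therefore
$$\rk x^2=2m+\rk\ov\theta.$$
The diagram of a full $x$ has columns of lengths $h,c,d,m,$ so for a full $x$ one has $\rk x^2=2m+\min(r,s).$

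If $\rk\theta\geq2,$ choose $Q'\supset\ker\theta$ and $\ell\subset\theta(Q').$ Then $\rk\ov\theta=\rk\theta-2<\min(r,s).$
If $\rk\theta\leq1,$ choose $\ell\supset\im\theta.$ Then $\rk\ov\theta=0<\min(r,s).$ In both cases $x$ is not full.

\subsection{}\label{4.3}
Assume now that none of (a), (b), (c) holds. We need the following lemma.
\begin{lemma}
Let a sequence of points $y\in\Vscr_{T_2}$ tend to $y_0,$ and suppose that $\im y\to A'$ and $\ker y\to A''$ in the
Grassmannians. Then $A'\subset H\subset A''.$
\end{lemma}
\begin{proof}
Clearly $\im y_0\subset A'\subset A''\subset\ker y_0.$ The numbers $\dim(F_u\cap\im y)$ and $\dim(F_u\cap\ker y)$ take their
least values on $\Vscr_{T_2}$ along the dense orbit, that is, at $y_0+e_{u,v}.$ Passing to the limit gives
$$\dim(F_u\cap A')\geq\dim(F_u\cap\im y_0)+1,\qquad\dim(F_u\cap A'')\geq\dim(F_u\cap\ker y_0).$$
Note that $H=\im y_0+(F_u\cap\ker y_0).$ As $\im y_0$ is a hyperplane in $A',$ the first inequality gives
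$A'=\im y_0+(F_u\cap A')\subset H.$ The second gives $F_u\cap\ker y_0\subset A'',$ so $H\subset A''.$
\end{proof}

Suppose that $\Vscr_{T[2,S]}\subset\ov{Z(q;a,b)}$ for some junction. On $\Vscr_{T[2,S]}$ one has $\Delta_k(x)\ne0$ only for
$m\leq k\leq h.$ So $a$ and $b$ lie in this range.

Let $q=2.$ Then $b\in\{m,h\}$ and $a=c.$ Since (a) fails, $c=m+r.$ Choose $z_0:M\to\Co^c$ bijective on $H.$ The pair
$(z_0,y_0)$ is the limit of a sequence of pairs $(z,y)$ such that $y\in\Vscr_{T_2}$ and $z:A_b(y)\to\Co^c$ is degenerate. Pass to a
subsequence along which $\im y$ and $\ker y$ converge. By the lemma, $z_0$ is injective on $A'$ and maps $A''$ onto $\Co^c.$
Having maximal rank is an open condition, so this is a contradiction.

Let $q=3.$ Then $b=d.$ Since (b) fails, $d=m+s.$ If $a\notin\{m,h\},$ then $a=c=m+r$ lies strictly between $m$ and $h,$ and
(c) holds. So $a\in\{m,h\}.$ Choose $w_0:\Co^d\to M$ inducing a bijection onto $M/H.$ By \ref{3.3}(iii) with $p=2,$ the pair
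$(y_0,w_0)$ is the limit of a sequence of pairs $(y,w)$ such that $y\in\Vscr_{T_2}$ and $w:\Co^d\to B_a(y)$ is degenerate. Pass to a subsequence as before.
By the lemma, $w_0$ induces an injection into $M/A'$ and a surjection onto $M/A''.$ This is again a contradiction.

Proposition \ref{4.1} and theorem \ref{2.7} are proved.

\section{\bf A closure which is not a union of orbital varieties}

\subsection{}\label{5.1}
In this section $\lambda=(4,4,2,2)$ and $\mu=(4,3,3,2),$ so that $d(\lambda)=52$ and $d(\mu)=51.$ Let $\Theta$ be the tableau of
shape $\lambda$ displayed in \ref{1.4}.
\begin{theorem}
\begin{itemize}
\item[(i)] The variety $\ov\Vscr_\Theta\cap\Oscr_\mu$ has an irreducible component of dimension $50.$
\item[(ii)] For every $n\geq12$ there is an orbital variety in $\gsl_n$ whose closure is not a union of orbital varieties.
\end{itemize}
\end{theorem}
By \cite[4.1.8]{M1} the intersection in (i) also contains an orbital variety. So it is neither Lagrangian nor equidimensional,
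which answers both questions of \cite[1.7]{M3} for $\gsl_n.$

\subsection{}\label{5.2}
Write $12\times12$ matrices as $6\times6$ arrays of $2\times2$ blocks. Let $\gm$ be the space of strictly block upper-triangular
matrices; it has dimension $60.$ For $2\times2$ matrices $\xi,\eta,\zeta$ put
$$s(\xi,\eta,\zeta)=\begin{pmatrix}
0&1&\xi&0&0&0\\
0&0&\eta&0&1&0\\
0&0&0&1&1&0\\
0&0&0&0&\zeta&0\\
0&0&0&0&0&1\\
0&0&0&0&0&0\end{pmatrix}.$$
These matrices form an affine space $\Sigma$ of dimension $12.$ Denote the block columns of a matrix $g$ by $g_1,\ldots,g_6,$ and
those of the identity by $\eps_1,\ldots,\eps_6.$ Let $\Gscr$ be the set of invertible block upper-triangular $g$ such that
$g_6=\eps_6$ and $g_4=\eps_4\gamma$ for some $\gamma\in GL_2.$ It is open in an affine space of dimension $4(1+2+3+1+5)=48.$
\begin{lemma}
The map $\phi:\Gscr\times\Sigma\to\gm,$ $(g,s)\mapsto gsg^{-1},$ is an open embedding.
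\end{lemma}
\begin{proof}
Both varieties are smooth and irreducible of dimension $60.$ By Zariski's main theorem it suffices to show that $\phi$ is
injective. Let $x=gsg^{-1}.$ The relation $xg=gs$ gives
$$g_5=x\eps_6,\qquad g_3=(x\eps_4)\gamma,\qquad xg_5=g_2+(x\eps_4)\gamma+\eps_4\gamma\zeta,\qquad g_1=xg_2.$$
Since $g$ is invertible, $F_8$ is the direct sum of $F_4$ and the column spaces of $x\eps_4$ and $\eps_4.$ The columns of $g_2$
lie in $F_4.$ So the third equation determines $g_2$ and $\gamma.$ Hence $x$ determines $g,$ and then also $s.$
\end{proof}

\subsection{}\label{5.3}
Let $\Gamma\subset\Sigma$ be the closure of the set of $s(\xi,\eta,\zeta)$ such that
$$\zeta\ne0,\qquad\zeta^2=0,\qquad\xi\in\Co\,1+\Co\,\zeta,\qquad\eta=-\xi\zeta.$$
It is irreducible of dimension $4.$ At every point of $\Gamma$ the two eigenvalues of $\xi$ are equal, and
$$\zeta^2=0,\qquad\xi\zeta=\zeta\xi=-\eta,\qquad\eta\zeta=\zeta\eta=\eta^2=0,\qquad\xi\eta=\eta\xi.$$
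\begin{lemma}
A generic point of $\Gamma$ lies in $\Oscr_\lambda,$ and
$$\Gamma\cap\Oscr_\mu=\{s(\nu-1,0,0)\mid\nu\ne0,\ \nu^2=0\}.$$
In particular, $\Gamma\cap\Oscr_\mu$ is irreducible of dimension $2.$
\end{lemma}
\begin{proof}
Let $s\in\Gamma.$ Since $\eps_2\eta=(\eps_2+\eps_4\zeta)\eta,$ the columns of $\eps_1,\eps_3,\eps_5$ and $\eps_2+\eps_4\zeta$
form a basis of $\im s.$ Put
$$p=s\eps_5=\eps_2+\eps_3+\eps_4\zeta,\qquad p'=s(\eps_2+\eps_4\zeta)=\eps_1+\eps_3\zeta.$$
One has $s\eps_1=0$ and $s\eps_3=\eps_1\xi+\eps_2\eta=p\eta+p'\xi.$ So the columns of $p$ and $p'$ form a basis of $\im s^2.$ Next,
$$sp=p'+s\eps_3=p\eta+p'(1+\xi),\qquad sp'=(s\eps_3)\zeta=-p'\eta.$$
Thus $s$ acts on $\im s^2$ by the matrix
$$D=\begin{pmatrix}\eta&0\\1+\xi&-\eta\end{pmatrix},\qquad{\rm and}\quad D^2=0.$$
The ranks of $s,s^2,s^3,s^4$ are therefore $8,\,4,\,\rk D,\,0.$ So $J(s)=\lambda$ if and only if $\rk D=2,$ and $J(s)=\mu$ if
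and only if $\rk D=1.$

If $\eta\ne0,$ then $\rk D=2.$ This gives the first assertion. It also shows that $\rk D=1$ exactly when $\eta=0$ and
$\rk(1+\xi)=1.$ In that case $-1$ is an eigenvalue of $\xi,$ hence its only eigenvalue. So $\nu=1+\xi$ is a non-zero nilpotent
matrix, $\xi$ is invertible, and $\zeta=-\xi^{-1}\eta=0.$ Conversely, for every such $\nu$ the point $s(\nu-1,0,0)$ is the limit
of the points $s(\nu-1,t\nu,t\nu)\in\Gamma$ as $t\to0.$
\end{proof}

\subsection{}\label{5.4}
Let us prove theorem \ref{5.1}(i). The closure $X$ of $\phi(\Gscr\times\Gamma)$ is an irreducible subvariety of $\gn$ of dimension
$48+4=d(\lambda),$ with generic Jordan type $\lambda.$ Hence $X=\ov\Vscr_R$ for a tableau $R$ of shape $\lambda.$ By \ref{5.2},
$\im\phi$ is open in $\gm$ and $X\cap\im\phi=\phi(\Gscr\times\Gamma).$ Therefore
$$X^\circ=\phi\bigl(\Gscr\times(\Gamma\cap\Oscr_\mu)\bigr)$$
is open in $X\cap\Oscr_\mu.$ By \ref{5.3} it is irreducible of dimension $48+2=50,$ so its closure in $X\cap\Oscr_\mu$ is a component.

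It remains to identify $R.$ At a generic point of $\Gamma$ the matrix $\xi$ is invertible and $\eta$ has rank one. The non-zero
ranks of the powers of $s$ are then $2$ on $F_4,$ they are $3,1$ on $F_6,$ and they are $5,2,1$ on $F_8.$ (For the square on
$F_8$ use $\eps_1\eta=-(\eps_1\xi+\eps_2\eta)\zeta.$) So the generic Jordan types on $F_2,F_4,F_6,F_8,F_{12}$ are
$$(1,1),\quad(2,2),\quad(3,2,1),\quad(4,2,2),\quad(4,4,2,2).$$
Since $X\subset\gm,$ formula \eqref{proj} shows that $2j$ lies in a lower row of $R$ than $2j-1,$ for every $j.$ These conditions force $R=\Theta.$

\subsection{}\label{5.5}
Finally we prove (ii). Take $x'\in X^\circ.$ The dimension of $\ov\Vscr_\Theta\cap\Oscr_\mu$ at $x'$ is $50<d(\mu).$ So $x'$ lies
on no orbital variety contained in $\ov\Vscr_\Theta.$ This settles the case $n=12.$

For $n>12$ let $T$ be obtained from $\Theta$ by adding $13,\ldots,n$ to the first row. By \ref{2.3}, $x'$ extends to a point
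$x\in\ov\Vscr_T$ of Jordan type $(n-8,3,3,2).$ Suppose that $x\in\Vscr_R\subset\ov\Vscr_T,$ and let $R'$ be the part of $R$
filled by $1,\ldots,12.$ By \eqref{proj}, $x'\in\ov\Vscr_{R'}\subset\ov\Vscr_\Theta.$ No orbit lies strictly between $\Oscr_\mu$ and
$\Oscr_\lambda,$ so $\sh R'$ is $\lambda$ or $\mu.$ The second row of $R$ has length $3,$ which excludes $\lambda.$ Hence
$x'\in\Vscr_{R'}\subset\ov\Vscr_\Theta,$ a contradiction. Theorem \ref{5.1} is proved.

The conjecture holds for $n\leq6$ by the computations reported in \cite[1.7]{M1}. We do not know whether it holds for $7\leq n\leq11.$

\bigskip
\centerline{INDEX OF NOTATION}
\medskip
\noindent
\begin{tabular}{llll}
\ref{1.1}&$\Oscr_\lambda,\ \Vscr_T,\ T\leq S,\ \Dscr(T)$&\ref{2.5}&$K_i,\ I(a,b),\ T(q;a,b),\ T[i,S]$\\
\ref{1.4}&$\Theta$&\ref{2.6}&$y_R$\\
\ref{2.1}&$\bB,\ F_u,\ J(x),\ d(\lambda),\ \sigma_k$&\ref{3.1}&$A_c,\ B_c,\ \delta_{a,b}$\\
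\ref{2.2}&$\pi_E,\ \rho_T,\ \RS(\rho),\ f_k$&\ref{3.2}&$x_{[p,q]},\ \Delta_k,\ U,\ \Omega,\ Z(q;a,b)$\\
\ref{2.3}&$(T_1,\ldots,T_l),\ \pi_i,\ x_i,\ \lambda^i,\ C_c$&\ref{5.2}, \ref{5.3}&$\Sigma,\ \Gscr,\ \phi,\ \Gamma$\\
\end{tabular}

\end{document}
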